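# Projected classical evolution of Neumann eigenstates in polygonal and curved billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been proposed that the Neumann eigenfunctions of a billiard diagonalize, to a first approximation, the classical evolution operator projected on to configuration space. We determine the high-energy action of this operator, coarse grained by a time window, for every piecewise smooth planar billiard without cusps. In the mean over eigenstates it acts as the quantization of the Van Vleck amplitude, Maslov phase included. No assumption is made on the dynamics. It follows that the proposed correspondence holds, in this sense, in every polygon and in no other billiard. What survives in general is a limiting line shape for the classical power spectrum near the quantum wave number. For the stadium this shape is bounded and continuous, with a square-root cusp of explicit strength exactly at the Neumann wave number.

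---

Quantum spectra can leave traces in purely classical evolution. Coarse-grained classical and quantum propagators of chaotic maps share their leading eigenvalues [1], and the classical resonances of a hyperbolic surface are fixed by its Laplace spectrum [2]. In billiards such a relation is harder to establish, since the flow is interrupted by corners and grazing rays, and the boundary can create caustics.

Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz domain whose boundary consists of finitely many $C^\infty$ arcs. We call their endpoints corners. A point of the phase space $M=\Omega\times S^1$ is $z=(q,\varphi)$, with velocity $v=(\cos\varphi,\sin\varphi)$. The flow $\Phi^tz=(q_t,\varphi_t)$ preserves $dz=dq\,d\varphi/2\pi$. Almost every trajectory is *regular*: in a bounded time it has finitely many reflections, all transversal and away from corners [3]. Write $\langle F\rangle=|\Omega|^{-1}\int F\,dz$ and $\mathcal PF=\int F\,d\varphi/2\pi$. An initially isotropic density $f(q)$, evolved and then projected, becomes

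$$\mathcal L_P^tf=\mathcal P\,[f(q_t)].\tag{1}$$

Let $\psi_n$ be any orthonormal basis of Neumann eigenfunctions, with $-\Delta\psi_n=k_n^2\psi_n$. Using polygonal approximations of the boundary and semiclassical arguments, Biswas [4] arrived at the correspondence

$$\mathcal L_P^t\psi_n\simeq J_0(k_nt)\,\psi_n.\tag{2}$$

He tested it on low-lying states of the stadium and lemon billiards, and later concluded from further numerical evidence that it should hold for all states [5]. Lu, Zeng and Sridhar [6] found that the classical frequencies of the circle differ from its Neumann levels. They regarded the exact agreement in the rectangle and the equilateral triangle as a coincidence.

The closest rigorous results concern manifolds without boundary, where (1) is the spherical mean. For small times it is a Fourier integral operator [7]. Faure [8] has recently expressed it at long times through a damped wave group, for Anosov geodesic flows with an isolated first band of resonances. That setting has neither singular trajectories nor conjugate points.

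Our aim is to find, with proof, the law that replaces (2) in an arbitrary billiard. Along a single tube of rays this is a WKB calculation. The difficulty is that the signal in (2) is only of size $k_n^{-1/2}$. A set of trajectories therefore cannot be discarded merely because its measure is small. We shall obtain a bound of the correct order that covers corners, whispering galleries and caustics together.

As in [4], we examine the evolution through its Fourier transform in time. For a window $h\in C_c^\infty(\mathbb R)$, put

$$\mathcal L_{h,k}=\sqrt k\int h(t)e^{-ikt}\mathcal L_P^t\,dt.\tag{3}$$

The classical power spectrum of $\psi_n$ is the probability measure $\mu_n$ with $(\psi_n,\mathcal L_P^t\psi_n)=\int e^{i\omega t}d\mu_n(\omega)$. We centre and rescale it by setting $\sigma_n(B)=\sqrt{k_n}\,\mu_n(k_n+B)$. Then

$$(\psi_n,\mathcal L_{h,k_n}\psi_n)=\int\check h\,d\sigma_n,\qquad \check h(s)=\int h(t)e^{ist}dt.\tag{4}$$

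If (2) were exact, $\sigma_n$ would tend to the measure $\sigma_0$ with density $1/(\pi\sqrt{2|s|})$ for $s<0$ and zero for $s>0$. This is an infinitely high peak with a sharp edge at $k_n$.

The classical quantity that enters is the Jacobi field $y_t(z)$ [9]. It is continuous, linear between reflections, and starts from $y_0=0$, $\dot y_0=1$. At a reflection with incidence angle $\theta$ and curvature $\kappa$ (positive on focusing arcs),

$$\dot y^+-\dot y^-=-2\kappa y/\cos\theta .\tag{5}$$

On each free segment $\partial_\varphi q_t=\pm y_tv_t^\perp$. The zeros of $y$ are simple. Let $\nu_t$ count those strictly between $0$ and $t$, and define

$$a_t(z)=\frac{\exp[-\tfrac{i\pi}{4}\,\mathrm{sgn}(t)(1+2\nu_t)]}{\sqrt{2\pi|y_t|}},\qquad A_h(z)=\int h(t)a_t(z)\,dt.\tag{6}$$

Thus $a_t$ is the Van Vleck amplitude with its caustic phase [10]. Constancy of the Wronskian gives $y_{-t}(\Phi^tz)=-y_t(z)$. With Sturm's separation theorem this yields $a_{-t}(\Phi^tz)=\overline{a_t(z)}$.

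For $b=\sum_m b_m(q)e^{im\varphi}\in C_c^\infty(M)$, let $\mathrm{Op}(b)=\sum_m b_mZ^m$. Here $Z$ is the Fourier multiplier $e^{i\arg\xi}$, acting on functions extended by zero. Let $\mathrm{Av}_K$ denote the mean over states with $0<k_n\le K$. We use Weyl's law, by which there are asymptotically $|\Omega|K^2/4\pi$ such states [11], and two further standard facts:

$$\sup_q\mathrm{Av}_K|\psi_n(q)|^2\le C,\qquad \mathrm{Av}_K(\mathrm{Op}(b)\psi_n,\mathrm{Op}(b')\psi_n)\to\langle\bar bb'\rangle\quad(K\to\infty).\tag{7}$$

The first follows from the Neumann heat kernel bound for Lipschitz domains [12]. The second is the local Weyl law [3], an interior statement that does not depend on the boundary condition. In it $b$ or $b'$ may also be constant.

Since $A_h$ is not smooth, we quantize it by approximation. We say that a sequence $f_n\in L^2(\Omega)$ *has symbol* $A\in L^2(M)$ if there are $b_j\in C_c^\infty(M)$ tending to $A$ in $L^2$ such that

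$$\lim_{j\to\infty}\limsup_{K\to\infty}\mathrm{Av}_K\|f_n-\mathrm{Op}(b_j)\psi_n\|^2=0.\tag{8}$$

By (7), the choice of $b_j$ is immaterial, $\psi_n$ has symbol $1$, and $\mathrm{Av}_K(f_n,f_n')\to\langle\bar AA'\rangle$ for sequences with symbols $A,A'$.

**Theorem 1.** *For every $\Omega$ as above and every $h\in C_c^\infty(\mathbb R)$, the function $A_h$ lies in $L^2(M)$, and $\mathcal L_{h,k_n}\psi_n$ has symbol $A_h$. The mean spectra $\mathrm{Av}_K\sigma_n$ converge vaguely to the positive tempered measure $\sigma$ determined by*

$$\int\check h\,d\sigma=\langle A_h\rangle .\tag{9}$$

*If the flow is ergodic or $\Omega$ is a polygon, then $\sigma_n\to\sigma$ vaguely along a subsequence of density one.*

**Theorem 2.** *The following are equivalent.*

*(i) $\Omega$ is a polygon, that is, $\kappa\equiv0$.*

*(ii) For every $h$ there are numbers $c_n$ with $\mathrm{Av}_K\|\mathcal L_{h,k_n}\psi_n-c_n\psi_n\|^2\to0$.*

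*(iii) The line has an upper edge: $\sigma$ vanishes on some half-line $(s_0,\infty)$.*

*When they hold, $\sigma=\sigma_0$, and (2) is valid in the form*

$$\mathrm{Av}_K\,k_n\Big\|\int h(t)e^{-ik_nt}\big(\mathcal L_P^t-J_0(k_nt)\big)\psi_n\,dt\Big\|^2\to0.\tag{10}$$

**Theorem 3.** *For the stadium with semicircles of unit radius and straight sides of length $L>0$, the measure $\sigma$ has a bounded continuous density*

$$S(s)=S_1(s)-\frac{2\sqrt2\,L^2}{\pi^2(2L+\pi)}\sqrt{\max(s,0)},\tag{11}$$

*where $S_1$ is locally Hölder continuous of every exponent $\alpha<1$. For a billiard with $\kappa\le-\kappa_0<0$ on all arcs, $\sigma$ has a bounded real-analytic density.*

We begin the proofs with a thin tube of trajectories. Drop the index $n$, and for a weight $w(z,t)$ write

$$u_w=k^{1/4}\int w\,e^{-ikt}\psi(q_t)\,dt,\qquad Q_w=k^{1/4}\mathcal Pu_w,\qquad A_w=\int w\,a_t\,dt.\tag{12}$$

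Thus $Q_h=\mathcal L_{h,k}\psi$. Call $(z,t)$ *good* if the trajectory is regular between $0$ and $t$, the point $q_t$ is interior, and $y$ vanishes neither at $t$ nor at any intervening reflection.

The good set $\mathcal G$ is open and has full measure. Indeed, if $t_i(z)$ is a reflection time, then $y_{t_i(z)}(z)$ varies as a nonzero Jacobi field when $z$ slides along its trajectory. It therefore vanishes only to first order, on a hypersurface. We claim that

$$\|Q_w-\mathrm{Op}(A_w)\psi\|\to0\quad\text{as }k\to\infty,\qquad w\in C_c^\infty(\mathcal G).\tag{13}$$

We shall need an elementary bound. For any $\xi\in\mathbb R^2$, the angles with $|\xi\cdot v-k|\le x$ have measure at most $C\sqrt{x/k}$. Hence, for all $r>0$,

$$\int_0^{2\pi}\frac{d\varphi}{1+r^2(\xi\cdot v-k)^2}\le\frac{C}{\sqrt{kr}}.\tag{14}$$

By a partition of unity, we may suppose that $w$ is supported very near one good point. Put $b=A_w$ and $w_0=b(z)g(t)$. Here $g$ is smooth, is supported at positive times smaller than the distance from $\operatorname{supp}b$ to the wall, and satisfies $\int g(t)(2\pi t)^{-1/2}e^{-i\pi/4}dt=1$. Then $A_{w_0}=b$.

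First we check (13) for $w_0$. We have $Q_{w_0}=\sum b_mT_m\psi$, where $T_m$ is the Fourier multiplier $\sqrt k\,\mathcal P[e^{im\varphi}\check g(\xi\cdot v-k)]$. By (14), $T_m$ is bounded uniformly in $m$ and $k$, so it suffices to treat each $m$ separately. The addition theorem for solutions of the Helmholtz equation gives, on the support of $b_m$,

$$T_m\psi=\Big(\sqrt k\int g(t)e^{-ikt}i^mJ_m(kt)\,dt\Big)D_m\psi,\qquad D_m=\Big(\frac{\partial_1+i\,\mathrm{sgn}(m)\partial_2}{ik}\Big)^{|m|}.$$

The scalar factor tends to $1$ by the asymptotics of $J_m$. Take $\chi\in C_c^\infty(\Omega)$ equal to $1$ near the support of $b_m$. The operator $b_mZ^m(1-\chi)$ is compact, and $\psi\to0$ weakly. Interior elliptic estimates give $\|(\Delta+k^2)(\chi\psi)\|_{H^j}=O(k^{j+1})$. Since the multipliers $D_m$ and $Z^m$ agree on $|\xi|=k$, it follows that $\|(D_m-Z^m)\chi\psi\|=O(1/k)$. This proves (13) for $w_0$.

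It remains to show that $Q_{w_1}\to0$ for $w_1=w-w_0$. Since $A_{w_1}=0$, the function

$$\beta(z,t)=\int_{-\infty}^tw_1(z,t')a_{t'}(z)\,dt'$$

has compact support in $t$. It is independent of $t$ near reflections and near zeros of $y$. Fix $q$. On each free segment, away from the zeros of $y$, the variables $(t,\varphi)$ are coordinates for the point $q_t$, with metric $dt^2+y_t^2d\varphi^2$. In these coordinates set $W=\beta\,\overline{a_t}\,e^{-ikt}$. Direct differentiation gives

$$(\Delta+k^2)W=-2ik(\partial_t\beta)\overline{a_t}e^{-ikt}+O(1)=-\frac{ik\,w_1e^{-ikt}}{\pi|y_t|}+O(1).\tag{15}$$

At a reflection, the incident and reflected waves have equal values and opposite $\partial_nt$. Their total normal derivative is therefore $e^{-ikt}$ times a smooth function independent of $k$. As $\partial_nt\ne0$, we can cancel it up to $O(1/k)$ by adding to the reflected wave a term $k^{-1}e^{-ikt}$ times a smooth amplitude. This changes (15) only by $O(1)$.

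Near a time $t_*$ at which $y$ vanishes on the central ray, we use instead the exact solution

$$E(q')=c\sqrt k\,\mathcal P\big[\beta|\dot y|^{1/2}e^{-ik\tau}\big],\qquad \tau=t_*+v_{t_*}\cdot(q'-q_{t_*}),\quad |c|=1.\tag{16}$$

The phase is stationary precisely when $q'=q_t$ lies on the ray, and there $\tau=t$ and $\partial_\varphi^2\tau=-\dot y\,y_t$. In a small annulus about the focus there is at most one such ray, provided the tube is thin, and it is nondegenerate. Stationary phase gives the leading term

$$c\,\beta\,(2\pi|y_t|)^{-1/2}e^{-ikt}\exp[\tfrac{i\pi}4\,\mathrm{sgn}(\dot y\,y_t)].$$

Its phase advances by $\pi/2$ across the focus, as does that of $\overline{a_t}$. For a suitable $c$ we thus have $E-W=O(1/k)$ and $\nabla(E-W)=O(1)$ in the annulus. Joining $E$ to $W$ there with a fixed cutoff again changes (15) by $O(1)$.

The sum of all these pieces is a function $W\in C^\infty(\overline\Omega)$ with $\partial_nW=O(1/k)$. Green's identity, the Neumann condition and the trace bound $\|\psi\|_{L^2(\partial\Omega)}\le C\|\psi\|_{H^1}\le Ck$ give

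$$\int_\Omega\psi\,(\Delta+k^2)W=\oint\psi\,\partial_nW=O(1).$$

The area element is $|y_t|\,dt\,d\varphi$, so by (15) the left side is $-2i\sqrt k\,Q_{w_1}(q)+O(1)$. Hence $Q_{w_1}=O(k^{-1/2})$ uniformly in $q$, and (13) is proved.

We now turn to the trajectories for which this construction is not uniform. Write $|u|_K=(\mathrm{Av}_K|u|^2)^{1/2}$, and let $d(q)$ be the distance to the wall. Suppose first that $I$ is a time interval of length $\ell$ on which $d(q_t)\ge2\ell$. Then, uniformly in $K$,

$$|u_{1_I}(z)|_K\le C\ell^{3/4}.\tag{17}$$

For $\ell\le1/K$ this follows from the pointwise bound in (7). For $\ell>1/K$ we use a scaled form of the estimate for eigenfunctions restricted to a geodesic [13]. Shift time so that $I=[0,\ell]$, and cover $[0,K]$ by at most $2K\ell$ windows $[k_*,k_*+1/\ell]$. Choose an even Schwartz function $\rho_0\ge0$, at least $1$ on $[-1,1]$, whose Fourier transform is supported in $[-1,1]$. Put

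$$\rho(\lambda)=\rho_0(\ell(\lambda-k_*))+\rho_0(\ell(\lambda+k_*)).$$

By finite propagation speed, $\rho(\sqrt{-\Delta})$ acts on a measure carried by the segment exactly as it does in the whole plane. Take the first axis along the segment. For any $g$ supported in $I$ with $|g|\le1$,

$$\sum_n\rho(k_n)^2\Big|\int g(t)\psi_n(q_t)\,dt\Big|^2=\frac1{4\pi^2}\int\rho(|\xi|)^2|\check g(\xi_1)|^2d\xi\le C\sqrt{K\ell}.$$

Here we used Plancherel's theorem in $\xi_1$, and the fact that a line meets $\{||\xi|-k_*|\le x\}$ in length at most $C\sqrt{x(k_*+x)}$. Inside a window, expand $e^{-i(k_n-k_*)t}$ in powers and apply this bound to $g=(t/\ell)^je^{-ik_*t}$. The coefficients are at most $1/j!$, so the window contributes at most $C\sqrt{K\ell}$ to $\sum_n|\int_Ie^{-ik_nt}\psi_n(q_t)dt|^2$. Summing the windows gives

$$|u_{1_I}|_K^2\le CK^{-2}\cdot K^{1/2}\cdot K\ell\cdot\sqrt{K\ell}=C\ell^{3/2},$$

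which is (17).

An arbitrary interval $I$ on a regular trajectory splits, apart from its reflection times, into maximal dyadic subintervals $I'$ on which $d\ge2|I'|$. Unless $I'=I$, maximality gives $d\le6|I'|$ on $I'$. Sum (17) over these pieces, and write a general weight as a superposition of steps. For $w(z,\cdot)$ smooth and supported in $I$, we obtain

$$|u_w(z)|_K\le C\Big(\int|\partial_tw|\,dt\Big)\Big(|I|^{3/4}+\int_Id(q_t)^{-1/4}dt\Big).\tag{18}$$

The constant does not depend on the number of reflections, their angles or the focusing. Fix $T$ with $\operatorname{supp}h\subset(-T,T)$. Then $|u_h|_K$ and $|u_{h'}|_K$ are at most $CG$, where $G(z)=1+\int_{-T}^Td(q_t)^{-1/4}dt$. This majorant satisfies

$$\int_M d^{-1/2}G^2\,dz<\infty .\tag{19}$$

To see this, let $H_\epsilon(z)$ be the time spent in the layer $d<\epsilon$ during $[-T,T]$, for small $\epsilon$. Call a phase point in the layer *steep* if it is at least $\epsilon^{1/4}$ from every corner and $|v\cdot\nabla d|\ge\epsilon^{1/4}$. The other points of the layer have measure $O(\epsilon^{5/4})$.

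For a time $c\epsilon^{1/4}$ around a steep point, with $c$ a small constant, the trajectory sees a single arc and reflects at most once. During this time $d$ changes at rate at least $\epsilon^{1/4}/2$, so at most $4\epsilon^{3/4}$ is spent in the layer. Steep points thus contribute $O(\epsilon^{1/2})$ to $H_\epsilon$. For the rest we use Minkowski's inequality and the invariance of $dz$, and find $\|H_\epsilon\|_{L^{9/2}}\le C\epsilon^{5/18}$.

Now $G\le C+C\sum_j2^{j/4}H_{2^{-j}}$ and $5/18>1/4$, so $G\in L^{9/2}$. Hölder's inequality and $\int_\Omega d^{-9/10}<\infty$ give (19).

We must still recover the factor $k^{1/4}$ between $u_w$ and $Q_w$. It is supplied by velocity averaging [14]. Let $X=v\cdot\nabla_q$ and $r=\min(d,\delta)$, with any $\delta>0$. Then

$$\sqrt k\,\|\mathcal PF\|^2\le C\int_M\big(r^{-1/2}|F|^2+r^{3/2}|(X-ik)F|^2\big)dz.\tag{20}$$

For constant $r$ and compactly supported $F$, take the Fourier transform in $q$ and apply Cauchy–Schwarz in $\varphi$ with (14). The general case follows by applying this to $\chi_jF$, where $\sum\chi_j^2=1$, $r$ is comparable to $2^{-j}$ on the support of $\chi_j$, and $|\nabla\chi_j|\le C/r$. We use (20) together with the identity

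$$(X-ik)u_w=u_{(X-\partial_t)w},$$

which is an integration by parts in $t$.

The window $h$ can now be approximated by weights supported in $\mathcal G$. First choose $f\in C_c^\infty(M)$, supported on trajectories that are regular for $|t|\le T$. By (20),

$$\mathrm{Av}_K\|Q_{(1-f)h}\|^2\le C\int_M\big(d^{-1/2}|1-f|^2+d^{3/2}|Xf|^2\big)G^2dz.\tag{21}$$

The right side can be made arbitrarily small. Take $f=\chi(q)\int\phi(s)\zeta(q+sv,\varphi)\,ds$, where:

- $\chi$ vanishes for $d<\epsilon$, equals $1$ for $d>2\epsilon$, and has gradient $O(1/\epsilon)$;
- $\phi$ is a mollifier supported in $|s|<\epsilon/2$;
- $0\le\zeta\le1$ is smooth and compactly supported in the open, full-measure set of points regular for $|t|\le T+1$.

Let first $\zeta\to1$ in measure and then $\epsilon\to0$. The integral in (21) tends to zero by (19) and dominated convergence.

Next fix $f$. After a finite partition of unity, the relevant reflection times $t_i(z)$ are smooth on its support. Let $0\le\eta\le1$ be smooth, zero on $[-1,1]$ and one outside $[-2,2]$. For small $\delta$ put

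$$\Theta_1=\prod_i\eta(y_{t_i}/\delta),\qquad\Theta_2=\eta(y_t/\delta)\prod_i\eta\big((t-t_i)/\delta\big),\qquad w=fh\,\Theta_1\Theta_2\in C_c^\infty(\mathcal G).$$

The difference $fh-w$ has two parts, and we apply (20) with $r=\delta$ to each.

The part $fh(1-\Theta_1)$ lives on a set of $z$ of measure $O(\delta)$. There $|u|_K=O(1)$ and $|(X-ik)u|_K=O(1/\delta)$. Its mean square contribution is $O(\delta^{1/2})$.

The part $fh\Theta_1(1-\Theta_2)$ lives, for each $z$, on boundedly many time intervals of length $O(\delta)$. Its derivatives of order $j\le2$ are $O(\delta^{-j})$. The reflections are uniformly transversal on the support of $f$, so (18) gives $|u|_K=O(\delta^{3/4})$ and $|(X-ik)u|_K=O(\delta^{-1/4})$. Its mean square contribution is $O(\delta)$.

Combining these bounds with (13), we obtain weights $w_j$ for which (8) holds with $f_n=\mathcal L_{h,k_n}\psi_n$ and $b_j=A_{w_j}$. By (7), the $b_j$ form a Cauchy sequence in $L^2(M)$. For fixed $f$, local integrability of $a_t$ gives $A_w\to fA_h$ almost everywhere as $\delta\to0$. We can therefore arrange that $b_j\to A_h$ in measure, which identifies the $L^2$ limit. This proves the first assertion of Theorem 1.

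To pass to individual states we need a variance bound of the type used in quantum ergodicity [3]. Let $\Pi$ project $L^2(M)$ on to the flow-invariant functions. If $f_n$ has symbol $A$, then

$$N(A)^2:=\limsup_{K\to\infty}\mathrm{Av}_K|(\psi_n,f_n)|^2\le\langle|\Pi A|^2\rangle.\tag{22}$$

Here it follows directly from (13). By (7), $N$ extends from $C_c^\infty(M)$ to a seminorm on $L^2(M)$ with $N(A)^2\le\langle|A|^2\rangle$. Let $p(z,t)$ be real, smooth and compactly supported in the open, full-measure set where both $(z,t)$ and $(\Phi^tz,-t)$ are good. Put $w=p/a_t$ and $w^*(z,t)=\overline{w(\Phi^tz,-t)}$. Invariance of $dz$ gives $(\psi,Q_{w^*})=\overline{(\psi,Q_w)}$, and the symmetry of $a_t$ gives

$$A_w=\int p(z,t)\,dt,\qquad A_{w^*}=\int p(\Phi^{-t}z,t)\,dt.$$

For real $b$, the operator $\mathrm{Op}(b)$ is self-adjoint modulo a compact operator. Thus (13) implies $N(A_w-A_{w^*})=0$. Letting $p$ approximate $b(z)/T$ in $L^2(M\times[0,T])$, we get $N(b-T^{-1}\int_0^Tb\circ\Phi^{-t}dt)=0$ for every $T>0$. Linearity and the mean ergodic theorem give $N(A)=N(\Pi A)$, and hence (22).

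By (4) and the first assertion of Theorem 1, $\mathrm{Av}_K\int\check h\,d\sigma_n\to\langle A_h\rangle$. The limit is a positive definite distribution in $h$, so the Bochner–Schwartz theorem provides the measure $\sigma$ in (9). Choose $h_0\in C_c^\infty$ with $\check h_0>0$ everywhere. Lévy's continuity theorem, applied through the translates of $h_0$, shows that $\check h_0\,\mathrm{Av}_K\sigma_n\to\check h_0\sigma$ weakly. This gives vague convergence.

If the flow is ergodic, $\Pi A_h$ is constant. In a polygon $y_t=t$, so $A_h$ itself is constant. In both cases (22), applied to $A_h-\langle A_h\rangle$, shows that the variance of $\int\check h\,d\sigma_n$ tends to zero. A diagonal argument yields a subsequence of density one along which these integrals converge for $h_0''$ and for all rational translates of $h_0$. The measures $\check h_0\sigma_n$ then have bounded second moments, and their characteristic functions converge on a dense set. They therefore converge weakly to $\check h_0\sigma$. This completes the proof of Theorem 1.

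We can now decide when the correspondence (2) holds. In a polygon, $A_h$ is the constant $\int\check h\,d\sigma_0$. This is also the limit of $\sqrt k\int he^{-ikt}J_0(kt)\,dt$. Hence (i) implies $\sigma=\sigma_0$, (ii), (iii) and (10).

For any billiard, Theorem 1 and (22) give

$$\liminf_{K\to\infty}\mathrm{Av}_K\min_c\|\mathcal L_{h,k_n}\psi_n-c\psi_n\|^2\ge\langle|A_h-\Pi A_h|^2\rangle,\tag{23}$$

because $\min_c\|f-c\psi\|^2=\|f\|^2-|(\psi,f)|^2$. Thus (ii) forces every $A_h$ to be invariant. For each $s>0$ and almost every $z$, the functions $|y_t(\Phi^sz)|$ and $|y_t(z)|$ of $t$ then coincide.

Let $t_c(z)$ be the positive time at which $|y_t|$ first departs from $t$. By the last remark $t_c\circ\Phi^s=t_c$ almost everywhere. By (5), however, $t_c$ is the time of the first reflection with $\kappa\ne0$, so $t_c\circ\Phi^s=t_c-s$ wherever $s<t_c<\infty$. This set has positive measure for small $s$ unless $\kappa\equiv0$. Hence (ii) implies (i).

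Suppose finally that (iii) holds, and let $b\in C_c^\infty(M)$. The spectral theorem gives $\int|u_h|^2dz=\int|\check h|^2d\sigma_n$. Apply (20) to $\chi u_h$, with $\chi\in C_c^\infty(\Omega)$ equal to $1$ on the support of $b$. Pairing with $\mathrm{Op}(b)\psi_n$ and averaging, we find

$$|\langle\bar bA_h\rangle|^2\le C_b\int(1+s^2)|\check h(s)|^2d\sigma(s).$$

The passage to the limit is allowed because the integrand is itself the Fourier transform of a $C_c^\infty$ function. By the Riesz representation theorem, $\langle\bar bA_h\rangle=\int\check h\,d\sigma_b$ for a tempered complex measure $\sigma_b$ supported in $(-\infty,s_0]$.

Trajectories starting in the support of $b$ are free for small $|t|$. The Fourier transform of $\sigma_b-\langle\bar b\rangle\sigma_0$ therefore vanishes near $t=0$. Because this measure is supported on a half-line, its transform is the boundary value of a function holomorphic in a half-plane. It must vanish identically [15]. As $b$ is arbitrary, every $A_h$ is constant, and the preceding argument gives (i). Theorem 2 is proved.

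We now apply these results to chaotic billiards. Whenever $\int_0^\infty\langle|y_t|^{-1/2}\rangle dt$ is finite, (9) shows that $\sigma$ has the bounded continuous density

$$S(s)=\frac1\pi\,\mathrm{Re}\int_0^\infty e^{-ist}\langle a_t\rangle\,dt.\tag{24}$$

If $\kappa\le-\kappa_0$, then $y_t\ge t$ for $t>0$, and $\dot y/y\ge2\kappa_0$ just after each reflection. Along a free segment $y/\dot y$ grows at unit rate. Hence $\dot y/y\ge\gamma:=(\operatorname{diam}\Omega+1/(2\kappa_0))^{-1}$ throughout, and $y_t\ge e^{\gamma(t-1)}$ for $t\ge1$. Thus $S$ extends analytically to $|\mathrm{Im}\,s|<\gamma/2$.

For the stadium we use Bunimovich's defocusing mechanism [16]. Reflections on the straight sides do not affect $y$, so we divide trajectories into *flights* between successive collisions with the semicircles. A flight is either a *chord* of one semicircle or a *crossing* from one to the other. On $(y,\dot y)$, free motion acts by $U(x)$ below. A collision with $c=\cos\theta$ acts by $-U(-c)B(c)U(-c)$, where

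$$U(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad B(c)=\begin{pmatrix}1&0\\2/c&1\end{pmatrix}.$$

A flight of length $\ell$ between collisions with cosines $c,c'$ therefore inserts $U(g)$ between two factors $B$, with $g=\ell-c-c'$. For a chord, $g=0$. Each full unit disc lies in the stadium, at distance at least $g_0=\sqrt{1+L^2}-1$ from the opposite semicircle. A crossing thus has $\ell\ge2\max(c,c')+g_0$, and so $g\ge g_0$.

Take times $t'<t$ in different flights, of lengths $\ell'$ and $\ell$, with $j$ crossings strictly between them. The transfer matrix has the form $\pm U(t-x)\,V\,U(x'-t')$, with $x,x'$ depending only on the two flights. Here $V$ is a product of nonnegative matrices $B$ and $U(g)$ that begins and ends with a $B$.

Apply $V$ to $(1,0)$. The second component is at least $2$ after the first factor, and each subsequent $BU(g)$ multiplies it by at least $1+2g$. Hence $V_{21}\ge2\Lambda^j$, with $\Lambda=1+2g_0>1$.

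The function $y_{t-t'}(\Phi^{t'}z)$ is the upper right entry of the transfer matrix. It is affine in each of $t,t'$, with mixed derivative $\pm V_{21}$. Using $\int_I|ax+b|^{-1/2}dx\le\sqrt{8|I|/|a|}$ twice, we obtain

$$\iint|y_{t-t'}(\Phi^{t'}z)|^{-1/2}dt\,dt'\le8\sqrt{\ell\ell'}\,\Lambda^{-j/2},\tag{25}$$

where the integration runs over the two flights.

Call a crossing together with the chords that follow it a *passage*. The flow is a suspension over the set $\Gamma$ of collisions that begin a passage, with the finite invariant measure $\cos\theta\,d\theta\,dl$, where $l$ is arc length. For a passage with crossing length $\ell$ and $n_c$ chords, put $R=\ell+\pi(n_c+1)$. The chords have total length at most $\pi$. The passage therefore lasts at most $R$, and the square roots of its flight lengths sum to at most $\sqrt{2R}$.

Moreover $R\in L^{1+\alpha}(\Gamma)$ for $0<\alpha<1$. Indeed, with the straight sides horizontal, $\ell\le(L+2)/|\cos\varphi|$, so

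$$\int_\Gamma\ell^{1+\alpha}\le C\int_M|\cos\varphi|^{-\alpha}dz<\infty.$$

Also $n_c\le\pi/(2\cos\theta)$, where $\theta$ is the angle at the end of the crossing, and $\int(\cos\theta)^{-\alpha}d\theta$ is finite.

Let $\mathcal C_t$ be the set of trajectories that meet a semicircle during $(0,t)$. Write $R_m$ for the value of $R$ on the $m$th subsequent passage. Summing (25), and using Hölder's inequality and invariance, we get

$$\begin{aligned}\int_0^\infty(1+t)^\alpha\big\langle 1_{\mathcal C_t}|y_t|^{-1/2}\big\rangle dt&\le C\sum_{m\ge0}\Lambda^{-m/2}\int_\Gamma\sqrt{R_0R_m}\,(R_0+\dots+R_m)^\alpha\\&\le C\sum_{m\ge0}(m+1)\Lambda^{-m/2}\int_\Gamma R^{1+\alpha}<\infty .\end{aligned}\tag{26}$$

These trajectories therefore contribute to (24) a bounded function that is Hölder continuous of every exponent below one.

On the remaining trajectories $y_t=t$. Their fraction $P(t)$ is governed at large $t$ by the bouncing-ball family. They have $|\cos\varphi|\le(L+2)/t$ and meet a straight side within a bounded time of either end. Their endpoints thus lie within $O(1/t)$ of the central rectangle, and

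$$P(t)=\frac2{|\Omega|}\int\big(L+O(1/t)-t|\cos\varphi|\big)_+\frac{d\varphi}{2\pi}=\frac{p_0}t+O(t^{-2}),\qquad p_0=\frac{2L^2}{\pi(2L+\pi)}.$$

Together with (26), this justifies (24). Replacing $P(t)$ by $p_0(1-e^{-t})/t$ changes $S$ by a $C^1$ function. The remaining integral is explicit:

$$\frac{p_0}{\pi\sqrt{2\pi}}\,\mathrm{Re}\,e^{-i\pi/4}\!\int_0^\infty\! e^{-ist}\frac{1-e^{-t}}{t^{3/2}}dt=\frac{\sqrt2\,p_0}{\pi}\,\mathrm{Re}\,e^{-i\pi/4}\big(\sqrt{1+is}-\sqrt{is}\big).$$

Since $\mathrm{Re}\,e^{-i\pi/4}\sqrt{is}=\sqrt{\max(s,0)}$, we obtain (11), and Theorem 3 is proved. The stadium is ergodic [16], so (11) is also the limiting line shape of a density-one sequence of individual eigenstates.

The sign of the phase in (6) can be checked against the circle. In the unit disc a trajectory meets on average one zero of $y$ per chord, so $a_t$ rotates at the mean rate $-\pi/(4\cos\theta)$. To first order, this is the difference between the classical frequencies found in [6] and the WKB Neumann levels.

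We close with the two kinds of coarse graining used in [4]. The first is smoothing of the kernel on the scale of a wavelength. Convolution with a radial kernel of width proportional to $1/k_n$ multiplies every symbol by the same constant, because the Fourier transform of $\mathrm{Op}(b)\psi_n$ concentrates on $|\xi|/k_n=1$. Unless it removes the signal altogether, it cannot remove the defect (23).

The second is polygonalization, which was expected in [4] to be unimportant for the correspondence. At high energy it changes the answer. Every polygonal approximation of the stadium or the lemon has the line shape $\sigma_0$, however many sides it has. The curved billiards themselves have no sharp edge, and in the stadium the infinite peak is replaced by the finite cusp (11).

These statements concern the high-energy limit, in the mean over states, with an arbitrary but fixed time window. They give no rate of convergence, do not resolve neighbouring levels, and do not contradict the approximate agreement seen for low-lying states in [4,5]. Within this regime Neumann states can be used to evolve projected densities in any billiard, provided the Bessel eigenvalue in (2) is replaced by the quantized amplitude (6).

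---

[1] C. Manderfeld, J. Weber and F. Haake, J. Phys. A **34**, 9893 (2001); S. Nonnenmacher, Nonlinearity **16**, 1685 (2003).

[2] S. Dyatlov, F. Faure and C. Guillarmou, Anal. PDE **8**, 923 (2015).

[3] S. Zelditch and M. Zworski, Commun. Math. Phys. **175**, 673 (1996).

[4] D. Biswas, Phys. Rev. Lett. **93**, 204102 (2004); arXiv:nlin/0403018.

[5] D. Biswas, *Evolving momentum-projected densities in billiards with quantum states*, arXiv:nlin/0603061.

[6] W. T. Lu, W. Zeng and S. Sridhar, *Duality between quantum and classical dynamics for integrable billiards*, arXiv:nlin/0601022.

[7] T. Tsujishita, Osaka J. Math. **13**, 591 (1976). For spectral properties of spherical means, see T. Sunada, Trans. Amer. Math. Soc. **267**, 483 (1981).

[8] F. Faure, *Emergence of wave dynamics from Anosov geodesic flows*, arXiv:2612.51051; *From geodesic flow to wave dynamics on hyperbolic surfaces*, arXiv:2605.28243.

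[9] N. Chernov and R. Markarian, *Chaotic Billiards*, American Mathematical Society, 2006.

[10] J. H. Van Vleck, Proc. Natl. Acad. Sci. USA **14**, 178 (1928); J. B. Keller, Ann. Phys. **4**, 180 (1958).

[11] Yu. Netrusov and Yu. Safarov, Commun. Math. Phys. **253**, 481 (2005).

[12] E. B. Davies, *Heat Kernels and Spectral Theory*, Cambridge University Press, 1989. The bound used is $p_t(q,q)\le C/t$ for $0<t\le1$.

[13] N. Burq, P. Gérard and N. Tzvetkov, Duke Math. J. **138**, 445 (2007).

[14] F. Golse, P.-L. Lions, B. Perthame and R. Sentis, J. Funct. Anal. **76**, 110 (1988).

[15] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983, Section 3.1.

[16] L. A. Bunimovich, Commun. Math. Phys. **65**, 295 (1979).
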